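\documentclass[11pt]{amsart}

\title[A short proof of the product-to-sum formula]{A short proof of the product-to-sum formula for the quantum group of $SL(2,{\mathbb C})$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\rot}{\operatorname{rot}}

\begin{document}

\begin{abstract}
We give a short proof of Gelca's product-to-sum formula for the quantized observables of the moduli space of flat $SU(2)$-connections on the torus. All crossings in a product of two observables are smoothed at once, and the resulting loops are oriented in all possible ways. One cancellation, checked at a single crossing, removes every term that does not appear in the formula. The proof uses no induction, no action of the mapping class group, and no matrices of observables.
\end{abstract}

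\maketitle

\section{Introduction}

The purpose of this paper is to prove, by a direct computation, the multiplication rule for quantum observables on the torus. The setting is Witten's quantization of the moduli space of flat $SU(2)$-connections \cite{Wi}, in the form given to it by Reshetikhin and Turaev \cite{RT}.

The function $2\cos 2\pi(px+qy)$ is quantized by an operator $C(p,q)$. If $(p,q)=d(p',q')$, with $d\geq 0$ and $p',q'$ coprime, this operator inserts the $(p',q')$-curve with the color $V^{d+1}-V^{d-1}$. The following theorem is due to Gelca \cite{G}.

\begin{thm}\label{main}
Let $r\geq 3$ and $t=e^{\pi i/2r}$. For all integers $m,n,p,q$, the operators of level $r$ satisfy
\[
C(m,n)*C(p,q)=t^{mq-np}\,C(m+p,n+q)+t^{-(mq-np)}\,C(m-p,n-q).
\]
\end{thm}

Several routes to this formula are known. Gelca finds the matrix of $C(p,q)$ using topological quantum field theory with corners, a continued fraction and iterated Gauss sums. Charles and March\'e \cite[\S 2]{CM} identify the curve operators of the Kauffman bracket theory by comparing the action of $SL(2,{\mathbb Z})$ in that theory with its action on theta functions. Frohman and Gelca \cite{FG} had proved the Kauffman bracket version of the formula by induction on the intersection number, using a homeomorphism of the torus, a Diophantine lemma and a second induction on the greatest common divisor. Gelca and Uribe \cite[Theorem 5.7]{GU2} carried the skein-theoretic approach over to the quantum group. Each of these arguments reaches a general slope from simpler ones by some form of the Euclidean algorithm.

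The work closest to ours is that of Queffelec and Russell \cite{QR}. They construct a skein module of oriented curves, and use it to split the Frohman--Gelca formula into a technical statement about products of multicurves and a Chebyshev change of basis. We take from them this division and the idea of summing over orientations; equation (\ref{multi}) below is a form of their statement. We combine it with the device of Baxter, Kelland and Wu \cite{BKW}, which spreads the value of a loop over its turns. Our count of sources and sinks is akin to the reason why Turaev's comultiplication of skeins \cite{Tu} respects products.

The gain from this combination is that no auxiliary module or isomorphism has to be constructed, and all slopes and multiplicities are treated together. The statement about multicurves comes down to the identity $t\omega^2+t^{-1}\omega^{-2}=0$, where $\omega^4=-t^{-2}$.

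\section{The background of the formula}

Let $J$ be the Reshetikhin--Turaev invariant of colored framed links in $S^3$, equal to $1$ on the empty link. We need two standard properties of $J$, for which we refer to \cite[\S\S 3--4]{KM}.

The first is the cabling property. The invariant is additive in each color, and a component colored by $(V^2)^{\otimes j}$ may be replaced by $j$ parallel copies colored by $V^2$. The colors $V^k$ are the polynomials in $V^2$ given by
\[
V^0=0,\qquad V^1=1,\qquad V^{k+1}=V^2\otimes V^k-V^{k-1}.
\]
For $1\leq k\leq r-1$ these are the irreducible representations of the quantum group, and for the other integers the recursion is a definition. (The color $V^r$ makes $J$ vanish, in agreement with the convention $V^r=0$ of \cite{G}.) Writing $V^2=z+z^{-1}$ gives $V^k=(z^k-z^{-k})/(z-z^{-1})$. Hence
\[
V^{d+1}-V^{d-1}=T_d(V^2),
\]
where $T_d$ is the polynomial defined, for $d\in{\mathbb Z}$, by $T_d(z+z^{-1})=z^d+z^{-d}$. From now on all links are colored by $V^2$, and other colors stand for linear combinations of parallel copies.

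The second property relates $J$ to the Kauffman bracket $\langle L\rangle$ of \cite{Ka}. Name the four ends of a crossing W, E, S, N after the points of the compass, with the overpass joining W to E. The bracket is $1$ on the empty link and obeys two local relations:
\begin{itemize}
\item a crossing equals $t$ times the smoothing with arcs WN and SE, plus $t^{-1}$ times the smoothing with arcs WS and NE;
\item a trivial loop equals the scalar $-t^2-t^{-2}$.
\end{itemize}
If $f(K)$ denotes the framing number of a component $K$ of $L$, then
\begin{equation}\label{sign}
J(L)=\sigma(L)\langle L\rangle,\qquad \sigma(L)=\prod_K(-1)^{1+f(K)}.
\end{equation}
Indeed, $J$ is determined by the value $t^2+t^{-2}$ of the unknot, the factor $t^3$ for a positive kink, and the relation $tJ(L_+)-t^{-1}J(L_-)=(t^2-t^{-2})J(L_0)$ for blackboard framed diagrams. The bracket obeys the same rules, with the first two constants negated. The sign $\sigma$ is $-1$ raised to the number of components plus the writhe, so it corrects these two constants and is the same for $L_+$, $L_-$ and $L_0$. See also \cite{AG} for a comparison of the two theories.

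We now recall the quantization, following \cite{G,GU1}. Decompose $S^3$ into an inner solid torus, a cylinder ${\mathbb T}^2\times[0,1]$, and an outer solid torus. The Hilbert space $V({\mathbb T}^2)$ is spanned by the framed links in the inner solid torus, a linear combination $L$ being zero when $J(L\cup L')=0$ for all links $L'$ in the outer one. The usual basis consists of the colorings $V^k(\alpha)$, $1\leq k\leq r-1$, of the core $\alpha$, but we shall not use it.

Identify ${\mathbb T}^2$ with ${\mathbb R}^2/{\mathbb Z}^2$ so that $(1,0)$ and $(0,1)$ are the longitude and the meridian of the inner solid torus, and form a positive basis when seen from outside. This is the orientation implicit in \cite{G}, where $C(1,1)V^1(\alpha)=t^{-3}V^2(\alpha)$. Diagrams on ${\mathbb T}^2$ are seen from outside and are framed by the torus.

Write a vector $x\in{\mathbb Z}^2$ as $du$ with $u$ primitive, let $\gamma$ be a straight closed curve of direction $u$, and set
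\[
c(x)=T_d(\gamma),
\]
where $\gamma^j$ means $j$ parallel copies of $\gamma$. Thus $c(-x)=c(x)$, and $c(0)$ is twice the empty diagram. The operator $C(p,q)$ adds to a link in the inner solid torus a cylinder containing $c(p,q)$. It is well defined because this cylinder can also be counted as part of the outer solid torus. The composition $C(m,n)*C(p,q)$ adds two cylinders, with $c(m,n)$ lying over $c(p,q)$.

\section{Proof of the main theorem}

We compute in the Kauffman bracket skein algebra of the torus. This is the span of the isotopy classes of framed links in ${\mathbb T}^2\times[0,1]$ modulo the two local relations, with $D*D'$ obtained by laying $D$ over $D'$. Fix a complex number $\omega$ such that
\[
\omega^4=-t^{-2}.
\]

For an orientation $o$ of all the loops of a diagram, let $[o]\in{\mathbb Z}^2$ be their total homology class. Let $\rot(o)$ be their total rotation number, that is, the signed number of full turns made by their tangent vectors in ${\mathbb R}^2$. A simple loop on the torus is isotopic to a small circle or to a straight curve. Its rotation number is $\pm1$ in the first case and $0$ in the second.

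\begin{lem}\label{loops}
If $D$ is a diagram without crossings, then
\[
D=\frac12\sum_o\omega^{4\rot(o)}\,c([o]),
\]
the sum being over all orientations of $D$.
\end{lem}

\begin{proof}
A contractible loop does not affect $[o]$, so it contributes the factor $\omega^4+\omega^{-4}=-t^2-t^{-2}$ to the right side, as it does to the left. The remaining loops are parallel, so we may assume that $D=\gamma^j$ with $\gamma$ straight. The claim is then
\[
\gamma^j=\frac12\sum_{\epsilon_1,\ldots,\epsilon_j=\pm1}T_{\epsilon_1+\cdots+\epsilon_j}(\gamma).
\]
This identity of polynomials follows by substituting $z+z^{-1}$ for $\gamma$ and expanding the left side.
\end{proof}

From the lemma we obtain the formula of \cite{FG}.

\begin{thm}\label{skein}
For all $x,y\in{\mathbb Z}^2$,
\[
c(x)*c(y)=t^{\det(x,y)}c(x+y)+t^{-\det(x,y)}c(x-y).
\]
\end{thm}

\begin{proof}
Write $x=au$ and $y=bv$ with $u,v$ primitive, and let $\gamma,\delta$ be straight curves of directions $u,v$. We first show that, for all $\mu,\nu\geq0$,
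\begin{equation}\label{multi}
\gamma^\mu*\delta^\nu=\frac12\sum_{o,o'}t^{\det([o],[o'])}\,c([o]+[o']),
\end{equation}
where $o$ runs over the orientations of $\gamma^\mu$ and $o'$ over those of $\delta^\nu$.

If $\mu\nu=0$ or $u=\pm v$ there are no crossings, and this is Lemma \ref{loops}. Otherwise, choose positively oriented linear coordinates on ${\mathbb R}^2$ in which $u$ is horizontal and $v$ is vertical. The diagram is then a rectangular grid, with the horizontal curves on top.

Smooth all crossings and apply Lemma \ref{loops} to each resulting diagram. A term of this expansion consists of an arrow on each edge of the grid and a smoothing of each crossing, such that every smoothing arc joins an incoming end to an outgoing end. The homology class of the term depends only on the arrows. Its loops turn only at the crossings, by quarter turns. So $\omega^{4\rot}$ is the product of a factor $\omega$ for each left turn and a factor $\omega^{-1}$ for each right turn.

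Fix the arrows, with homology class $h$, and sum over the smoothings. The result is $\frac12c(h)$ times a product of weights, one for each crossing. Exactly two ends of each crossing must be incoming, and the six possibilities have the following weights.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|c|c|c}
incoming ends & arcs WN, SE & arcs WS, NE & weight\\ \hline
W, S \ or \ E, N & one left, one right & not allowed & $t$\\
W, N \ or \ E, S & not allowed & one left, one right & $t^{-1}$\\
W, E \ (sink) & two left turns & two right turns & $t\omega^2+t^{-1}\omega^{-2}$\\
S, N \ (source) & two right turns & two left turns & $t\omega^{-2}+t^{-1}\omega^{2}$
\end{tabular}
\end{center}

The words sink and source refer to the arrows on the horizontal curve. By the choice of $\omega$, \emph{a sink has weight zero}. Each horizontal curve is closed, so it carries as many sinks as sources. Therefore every choice of arrows that has a sink or a source contributes zero.

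In the remaining choices the arrows pass straight through every crossing, along both strands. These choices are exactly the pairs of orientations $o,o'$. By the first two rows of the table, each crossing then has weight $t$ raised to the sign with which $o$ intersects $o'$ there. These signs add up to the intersection number $\det([o],[o'])$, and (\ref{multi}) follows.

The number of orientations of $\gamma^\mu$ with class $ju$ is the coefficient of $z^j$ in $(z+z^{-1})^\mu$. For a polynomial $P$, write $P(z+z^{-1})=\sum_jP_jz^j$. Then (\ref{multi}) says that
\[
P(\gamma)*Q(\delta)=\frac12\sum_{j,k}P_jQ_k\,t^{\det(ju,kv)}\,c(ju+kv)
\]
when $P$ and $Q$ are monomials. By bilinearity this holds for all polynomials. Taking $P=T_a$ and $Q=T_b$ gives
\[
c(x)*c(y)=\frac12\sum_{\epsilon,\eta=\pm1}t^{\epsilon\eta\det(x,y)}\,c(\epsilon x+\eta y).
\]
Since $c$ is even, the four terms are equal in pairs, and the theorem follows.
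\end{proof}

To deduce Theorem \ref{main}, it remains to check that the sign in (\ref{sign}) is the same for the three terms of the formula. Let $(p,q)=d(p',q')$ with $p',q'$ coprime. The $(p',q')$-curve has framing number $\pm p'q'$ in $S^3$. As $(1+p')(1+q')$ is even, each copy of this curve contributes $(-1)^{1+p'q'}=(-1)^{p'+q'}$ to $\sigma$. All monomials of $T_d$ have degree congruent to $d$ modulo $2$, so every diagram occurring in $c(p,q)$ contributes $(-1)^{p+q}$.

Now fix links $L$ and $L'$ in the inner and outer solid tori, and put
\[
F(D)=(-1)^{m+n+p+q}\,\sigma(L\cup L')\,\langle L\cup D\cup L'\rangle .
\]
This is a linear functional on the skein algebra, because the relations are local. By (\ref{sign}) and the preceding paragraph,
\begin{align*}
J\bigl((C(m,n)*C(p,q))L\cup L'\bigr)&=F\bigl(c(m,n)*c(p,q)\bigr),\\
J\bigl(C(m\pm p,n\pm q)L\cup L'\bigr)&=F\bigl(c(m\pm p,n\pm q)\bigr).
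\end{align*}
Apply $F$ to the identity of Theorem \ref{skein}, with $x=(m,n)$ and $y=(p,q)$. It follows that the two sides of Theorem \ref{main} send $L$ to vectors having the same pairing with every $L'$. These vectors are equal in $V({\mathbb T}^2)$, and Theorem \ref{main} is proved. \qed

\begin{rem}
The paper \cite{G} ends by asking what happens away from roots of unity. The argument above never uses the order of $t$. So Theorem \ref{main} also holds for nonzero $t$ that are not roots of unity, when the space and the operators are defined from $J$ as in Section 2. This can be obtained from \cite{FG,GU2} as well. We have not compared these operators with those of the combinatorial quantization mentioned in \cite{G}.
\end{rem}

One may ask whether there is an equally direct argument in higher rank. The vanishing weight of a sink reflects the triangular form of the $R$-matrix, which is available for every simple Lie algebra. Lemma \ref{loops}, however, would have to be replaced by a statement about trivalent graphs.

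\end{document}
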